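# A positive state for longitudinal electric corner modes in scalar QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged matter outside a spatial region sources an electric field inside it, and this field is central in the regional algebra. Araújo-Regado, Höhn, Laddha and Tomova recently proposed to quantise this corner mode by renormalising the sharp-time Fock vacuum. They checked positivity on two-point functions and assumed it in general. We first show that this assumption fails for every choice of two-point counter-terms. We then construct a state that is positive on the entire algebra, for any smooth corner, with the commutators and the Gauss law holding exactly at every value of the coupling. In the bulk, it differs from the one-loop renormalised vacuum by a Euclidean-invariant series of local c-number counter-terms. Its matter correlators at separated points are those of the Fock vacuum. Finally, we prove that no state with this last property can support all translates of a spherical corner.

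## 1 Introduction

When a gauge theory is cut along a surface, the Gauss law leaves behind operators that commute with every gauge-invariant observable on one side. On the lattice they form the centre of the regional algebra [2], and classically they are the corner charges of [3]. In the continuum, one must still find a state in which they act as operators. For free Maxwell theory, Hadamard states that include edge modes have recently been constructed on finite Cauchy diamonds [4], and edge modes on timelike boundaries have been quantised [5]. Both works concern linear fields.

Charged matter supplies a different corner mode, identified in [1]. It is the Coulomb field $E_L^{\rm out}$ that is measured inside a region and sourced outside it. Its quantisation requires a state on an algebra of composite operators at sharp time, one of which is smeared with a discontinuous function. The Fock correlators of such operators diverge (see [6], and [7] for the related fermionic problem). The authors of [1] renormalise the two-point functions, in the bulk and on the corner, and make them positive with finitely many counter-terms. Positivity on the whole algebra, without which there is no GNS Hilbert space, is left as an assumption (section 4.4 and appendix F of [1]).

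Our goal is to settle this existence problem. The functional of [1] turns out not to be positive. A positive one does exist, and it is obtained by allowing local counter-terms in the higher connected functions as well.

The closest earlier work on positivity is that of Yngvason [8], who studied which functionals on test function algebras are combinations of positive ones. Ultralocal states on current algebras go back to Araki [9]; see [10] for a recent use of moment conditions on local noise. What we add is that an *ultralocal change of the connected functions* suffices to make a non-local, indefinite functional positive.

The proof borrows three ideas:

- Hankel forms can be made arbitrarily large, as in the classical moment problem [11].
- Creation operators are bounded when particles are ordered, as in monotone Fock space [12].
- Local negative contributions can be controlled by the induction behind the Lovász local lemma [13].

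The result is similar in spirit to the realisability of point processes at low density [14].

### 1.1 Summary of the main results

1. **The two-point scheme is not positive.** If the higher connected functions of a smeared charge density keep their finite Fock values, its characteristic function grows at least like $e^{c|\lambda|^3}$, whatever its variance (Theorem 1).
2. **All correlators can be renormalised on any smooth corner**, with bounds that are uniform in the number of insertions (Proposition 3).
3. **Local counter-terms restore positivity to all orders** in the number of insertions, for any functional obeying such bounds (Theorem 4).
4. **The corner mode is quantised.** There is a state on the full algebra whose bulk restriction is Euclidean invariant and in which the corner modes are represented faithfully (Theorem 8). This is our main result.
5. **The corner cannot be moved freely**, in any renormalisation scheme (Proposition 9).

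As in [1], the algebra is exact and the Fock correlators that we reproduce are those of leading order in the coupling $e$. Throughout, $C$ and $c$ denote positive constants that may change from line to line and never depend on the number of insertions. We write $\langle p\rangle=(1+|p|^2)^{1/2}$.

## 2 Algebras on a Cauchy slice

### 2.1 Physical algebra and corner modes

Let $\Sigma=\mathbb R^3$, and let the scalar $\psi$ have mass $m>0$. Fix a compact smooth surface $\Gamma$. The main case is $\Gamma=\partial\mathcal O$ for a bounded region $\mathcal O$, but $\Gamma$ may also be the union of the disjoint boundaries of several, possibly nested, regions.

Let $\mathcal D_\Gamma$ be the space of real functions on $\Sigma\setminus\Gamma$ all of whose derivatives are square integrable. Such functions are smooth up to $\Gamma$ from each side, and we always differentiate them off $\Gamma$. The *jump set* of a test function is the closure of the set of points where it or one of its derivatives is discontinuous.

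The matter generators are
$$\rho=i(\psi\pi-\psi^\dagger\pi^\dagger),\qquad J=i\big(\psi(D\psi)^\dagger-\psi^\dagger D\psi\big),\qquad \sigma=|\psi|^2,$$
smeared with components in $\mathcal D_\Gamma$. The fields $E_T(V)$ and $B(V)$ are smeared with $V\in H^\infty(\Sigma)^3$ and depend only on its transversal part $V_T$. We denote by $\mathcal A_\Gamma$ the $\star$-algebra with these Hermitian generators and the non-vanishing commutators
$$\begin{aligned}[\rho(f),J(W)]&=-2i\,\sigma(W\cdot\nabla f),\\ [E_T(V),J(W)]&=2ie\,\sigma(V_T\cdot W),\\ [E_T(V),B(V')]&=i\int(\nabla\times V)\cdot V'.\end{aligned}\tag{2.1}$$
The generators whose smearings have no jumps generate $\mathcal A_{\rm phys}(\Sigma)$.

For $V\in C_c^\infty(\Sigma)^3$, set $\phi_V=(-\triangle)^{-1}\nabla\cdot V\in H^\infty(\Sigma)$, so that $V=V_T-\nabla\phi_V$. The Gauss law is solved by
$$E_L(V)=e\rho(\phi_V),\qquad E_L^{\rm out}(V)=e\rho(1_{\mathcal O^c}\phi_V),\qquad E_L^{\rm in}(V)=e\rho(1_{\mathcal O}\phi_V).\tag{2.2}$$
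The regional algebra $\mathcal A_C(\mathcal O)\subset\mathcal A_\Gamma$ of [1] is generated by all the fields above, with $f,s,W,V$ compactly supported in $\mathcal O$. Here $s$ denotes the smearing of $\sigma$. By (2.1), $E_L^{\rm out}(V)$ lies in the centre of this algebra.

Three comments relate this to [1].

- The first relation in (2.1) follows from $[\rho(f),\psi]=f\psi$. The position of the derivative, the factor $e$ and the signs differ from the formulae printed in [1]. The form given here makes $E=E_T+E_L$ local and consistent with $\nabla\cdot E=e\rho$.
- We use square-integrable fall-off instead of $f\sim r^{-1}$. This covers every smearing that occurs in $\mathcal A_C(\mathcal O)$.
- If a current crosses $\Gamma$, its formal commutator with $E_L^{\rm out}$ also contains $\sigma$ smeared on $\Gamma$. This central element is not among the generators of [1], and our convention represents it by zero. It never arises in $\mathcal A_C(\mathcal O)$.

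### 2.2 Decoupling the photon

Introduce an auxiliary vector field $P$, similar to a polarisation field. It obeys $[P(U),J(W)]=2i\sigma(U\cdot W)$ and commutes with $P$, $\rho$ and $\sigma$. For $\xi=(f,U,W,s)$ with components in $\mathcal D_\Gamma$, write
$$\hat\xi=\rho(f)+P(U)+J(W)+\sigma(s).$$
Then $[\hat\xi,\hat\xi']=i\widehat{[\xi,\xi']}$, where
$$[\xi,\xi']=\big(0,0,0,\;2W'\cdot(U-\nabla f)-2W\cdot(U'-\nabla f')\big).\tag{2.3}$$
This defines a two-step nilpotent Lie algebra $\mathfrak g$. Let $\mathcal M$ be its enveloping $\star$-algebra.

Let $E_T^0,B^0$ be free Maxwell fields commuting with $\mathcal M$. The assignment
$$E_T(V)\mapsto E_T^0(V)+eP(V_T),\qquad B(V)\mapsto B^0(V),\tag{2.4}$$
with the matter generators unchanged, respects (2.1). Any state on $\mathcal M$, tensored with the Maxwell vacuum, therefore gives a state on $\mathcal A_\Gamma$ for every real $e$.

### 2.3 Generating series and positivity

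By the Poincaré–Birkhoff–Witt theorem, the powers $\hat\xi^n$ span $\mathcal M$. A normalised linear functional $\omega$ on $\mathcal M$ is the same thing as a formal series $Z(\xi)=\omega(e^{i\hat\xi})$ with $Z(0)=1$. Every such series is thus compatible with the commutators. The Baker–Campbell–Hausdorff formula gives
$$\omega(e^{-i\hat\xi}e^{i\hat\eta})=Z(\xi^{-1}\eta),\qquad \xi^{-1}\eta:=\eta-\xi+\tfrac12[\xi,\eta].$$

Consider a formal kernel $K(\xi,\eta)=\sum_{p,q\ge0}K_{pq}(\xi,\eta)$, where $K_{pq}$ is homogeneous of bidegree $(p,q)$. We write $K\succeq0$ if
$$\sum_{r,r'}\bar c_r\,c_{r'}\,K_{p_rp_{r'}}(\xi_r,\xi_{r'})\ge0\tag{2.5}$$
for every finite family $(c_r,p_r,\xi_r)$. For $K=Z(\xi^{-1}\eta)$, this sum is $\omega(a^*a)$ with $a=\sum_r c_r(i\hat\xi_r)^{p_r}/p_r!$. Hence $\omega$ is a state if and only if $Z(\xi^{-1}\eta)\succeq0$.

A kernel is positive exactly when $K_{pq}(\xi,\eta)=\langle v_p(\xi),v_q(\eta)\rangle$ for some Hilbert space vectors. Taking direct sums and tensor products shows that positivity is preserved by sums, products and integrals, and by exponentials of kernels without constant term.

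We also use the following immediate fact. If a real linear functional obeys $h(\xi)^2\le t(\xi,\xi)$ for a symmetric bilinear form $t$, then $h(\xi)h(\eta)\preceq t(\xi,\eta)$.

## 3 Two-point counter-terms do not give a state

In this section, we show that the scheme of [1] already fails for a single smooth smearing of the charge density.

In [1], the connected functions of $\rho(f)$ of order $n\ge3$ are finite and are left unsubtracted. To give their Wick sums a precise meaning, we replace $\nu(p)=\sqrt{p^2+m^2}$ by
$$\nu_\Lambda(p)=\nu(p)\,(1+p^2/\Lambda^2)^{-1/2},\qquad \Lambda>m,$$
and let $\Lambda\to\infty$. This regulator preserves the canonical commutators, rotation invariance and the neutrality of the vacuum. We call the limits, whose existence is shown below, the *Fock values*. These symmetries leave no local ambiguity within power counting, because no scalar of degree $n\ge3$ in $\nabla f$ has at most three derivatives.

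**Theorem 1.** *Let $0\neq f\in C_c^\infty(\Sigma)$ be real. No state on the polynomials in $\rho(f)$ has the Fock values for all its cumulants of order $n\ge3$.*

### 3.1 The renormalised characteristic function

The unitary $e^{i\lambda\rho(f)}$ multiplies $\psi$ by $e^{i\lambda f}$. This is a Bogoliubov transformation whose pair-creating part is
$$\beta=\tfrac12\big(\nu_\Lambda^{1/2}e^{i\lambda f}\nu_\Lambda^{-1/2}-\nu_\Lambda^{-1/2}e^{i\lambda f}\nu_\Lambda^{1/2}\big).$$
With $\theta=\ln\nu_\Lambda$ and $u=e^{i\lambda f}-1$, its kernel is
$$\beta(p,q)=\sinh\frac{\theta(p)-\theta(q)}2\;\tilde u(p-q).$$
Momentum integrals in this section are taken with the measure $d^3p/(2\pi)^3$.

At finite $\Lambda$, $\nabla\theta$ is square integrable and $\beta$ is Hilbert–Schmidt. In this case, the transformation is implementable in Fock space [15], and each pair of modes with singular value $\sinh r$ contributes $1/\cosh r$ to the modulus of the vacuum overlap. Charge conjugation makes the overlap real, so
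$$Z_\Lambda(\lambda):=\langle e^{i\lambda\rho(f)}\rangle_\Lambda=\det(1+\beta^*\beta)^{-1/2}.$$

Uniformly in $\Lambda$, we have $|\partial^\alpha\theta|\le C_\alpha\langle p\rangle^{-|\alpha|}$ for $|\alpha|\ge1$, and $e^{|\theta(p)-\theta(q)|}\le C\langle p-q\rangle^2$. It follows that
$$|\beta(p,q)|\le\langle p\rangle^{-1}b(p-q),\qquad b(k)=C\langle k\rangle^3|\tilde u(k)|.$$
Hölder's inequality then bounds $\operatorname{Tr}(\beta^*\beta)^2$ by $\|\langle p\rangle^{-1}\|_4^4\,\|b\|_\infty\|b\|_1^3<\infty$. By dominated convergence, $\beta$ converges in the Schatten 4-norm as $\Lambda\to\infty$.

The divergence therefore sits in $\operatorname{Tr}\beta^*\beta$. Define
$$D_\Lambda(k)=\int_p\Big[\tfrac14(k\cdot\nabla\theta(p))^2-\sinh^2\frac{\theta(p+k/2)-\theta(p-k/2)}2\Big],\qquad a_\Lambda=\tfrac1{12}\int_p|\nabla\theta|^2 .$$
Since $|\nabla u|=|\lambda||\nabla f|$, we have
$$\operatorname{Tr}\beta^*\beta=a_\Lambda\lambda^2\|\nabla f\|_2^2-\int_kD_\Lambda|\tilde u|^2 .$$
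The integrand of $D_\Lambda$ is even in $k$ and vanishes to second order at $k=0$. It is thus bounded by $\langle p\rangle^{-4}$ times a polynomial in $|k|$, uniformly in $\Lambda$. Hence $D_\Lambda$ converges to a continuous function $D$.

Let ${\det}_2(1+A)=\det(1+A)e^{-\operatorname{Tr}A}$, which extends continuously to Hilbert–Schmidt operators [16]. We obtain
$$Z_\Lambda(\lambda)\,e^{a_\Lambda\lambda^2\|\nabla f\|_2^2/2}\;\longrightarrow\;Z_\infty(\lambda)={\det}_2(1+\beta^*\beta)^{-1/2}\exp\Big(\frac12\int_kD\,|\tilde u|^2\Big).\tag{3.1}$$

All these bounds hold locally uniformly for complex $\lambda$, with $\beta^*$ read as $\beta(\bar\lambda)^*$ and $|\tilde u|^2$ continued in the same way. Thus $Z_\infty^{-2}$ is a locally uniform limit of entire functions, and it is positive on the real axis. In particular, $Z_\infty$ is real-analytic on $\mathbb R$. The cumulants of order $n\ge3$ converge, and $\ln Z_\infty$ generates their Fock values.

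### 3.2 Growth at large argument

Rescale $p=|k|q$ and let $|k|\to\infty$. Dominated convergence applies, since the rescaled integrand is $O(|q|^{-4})$ at infinity and has integrable singularities. With $r_\pm=|q\pm\hat k/2|$, it gives
$$\lim\frac{D(k)}{|k|^3}=\int_q\Big[\frac{(\hat k\cdot q)^2}{4|q|^4}-\frac{(r_+-r_-)^2}{4r_+r_-}\Big].$$
We integrate over the spheroid $r_++r_-\le M$, leaving out the factor $(2\pi)^{-3}$. The first term gives $\pi M/6+o(1)$. In the coordinates $r_+\pm r_-$, the second gives $\pi(M-1)/6$. The limit is therefore $1/48\pi^2$, and $D(k)\ge c|k|^3-C$.

Next, $\|u\|_2$ is bounded uniformly in real $\lambda$, because $|u|\le2$ and $f$ has compact support. Hölder's inequality gives
$$\int_k|k|^3|\tilde u|^2\ge\frac{\|\nabla u\|_2^3}{\|u\|_2}\ge c|\lambda|^3 .$$
As ${\det}_2(1+A)\le1$ for $A\ge0$, we conclude that
$$Z_\infty(\lambda)\ge\exp(c|\lambda|^3-C).\tag{3.2}$$

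*Proof of Theorem 1.* Suppose such a state exists. By Hamburger's theorem, its moments are those of a probability measure. Its generating series is $e^{ia\lambda-v\lambda^2/2}Z_\infty(\lambda)$ for some real $a,v$, and this converges near $\lambda=0$. The measure therefore has exponential moments, so its characteristic function is real-analytic and equals this expression for all real $\lambda$. By (3.2), its modulus exceeds one for large $\lambda$, which is impossible. ∎

Taking $f$ supported in $\mathcal O$ shows that the functional of [1] is not a state on $\mathcal A_C(\mathcal O)$. The failure occurs at order $e^0$, so higher perturbative orders cannot repair it.

## 4 Renormalising the correlators

We now construct a functional on $\mathcal M$ with the correct correlators at separated points, postponing positivity to section 5. The main point is to control all orders at once.

### 4.1 Renormalisation in the bulk

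Let $\Phi=(\psi,\nabla\psi,\pi^\dagger)$. In the free theory, the matter generators are normal-ordered bilinears $\Phi^\dagger M\Phi$, where $M$ is a matrix linear in $(f,W,s)$. By Wick's theorem, a connected $n$-point function is a sum of $(n-1)!$ loops.

Label the vertices along a loop by $x_1,\dots,x_n$, with indices taken modulo $n$. The line from $x_i$ to $x_{i+1}$ carries momentum $p_i=p+q_i$, where $q_n=0$. We multiply each propagator by $e^{-\epsilon p_i^2}$ and subtract from the integrand its Taylor polynomial of degree three in $q$. This is the usual BPHZ prescription [17]. The resulting distribution $T^\epsilon$ is a smooth function minus a term supported on $x_1=\dots=x_n$.

For a piecewise smooth function $\varphi(x_1,\dots,x_n)$, let $\|\varphi\|_k$ be the supremum, off $\Gamma$, of its derivatives of order at most $k$ in *each* variable. Call $\varphi$ *admissible* if, for every $i$, all its jumps in $x_i$ vanish near $x_i=x_{i-1}$ and near $x_i=x_{i+1}$.

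**Lemma 2.** *There are $k$ and $C$, independent of $n\ge2$, with the following property. If $\varphi$ is admissible and supported in a product of balls of fixed radius centred at $z_1,\dots,z_n$, then $T(\varphi)=\lim_{\epsilon\to0}T^\epsilon(\varphi)$ exists and*
$$|T(\varphi)|\le C^n\exp\Big(-\frac m2\sum_{i<n}|z_i-z_{i+1}|\Big)\|\varphi\|_k .\tag{4.1}$$

The proof is in appendix A.

We call $\xi_1,\dots,\xi_n$ *corner-separated* if the jump set of each is disjoint from the supports of the others. This includes:

- smooth test functions with arbitrary overlaps;
- arbitrary test functions with pairwise disjoint supports;
- one corner mode together with any matter generators smeared inside $\mathcal O$.

For such data, we sum $T$ over loops, average over operator orderings and take the real part. Non-compact supports are handled with the partition of unity introduced below. The result is the bulk-renormalised connected correlator $G_n^{\rm bulk}$, which we take to be independent of $U$. It is Euclidean invariant on smooth test functions. For pairwise disjoint supports it is the Fock correlator, since the subtraction then vanishes and the propagators converge smoothly away from coincident points.

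### 4.2 Renormalisation on the corner

Cover $\Sigma$ by closed cells $\Omega_a$ whose interiors avoid $\Gamma$, such that each point lies in at most $n_0$ cells. Each cell is a diffeomorphic image of the unit cube, and all but finitely many are lattice translates of one cube. We choose the cover to admit a smooth partition of unity, with uniformly bounded derivatives, each member of which is supported in one cell or in two cells meeting along $\Gamma$.

A formal series $F=\sum_{n\ge2}F_n$ on $\mathfrak g$ is *quasi-local* if
$$F_n(\xi)=\sum_{\mathbf a=(a_1,\dots,a_n)}F_{\mathbf a}(\xi,\dots,\xi),$$
where the $F_{\mathbf a}$ are multilinear and, for some fixed $k$ and every cell $a$,
$$|F_{\mathbf a}(\xi_1,\dots,\xi_n)|\le\gamma_{\mathbf a}\prod_i\|\xi_i\|_{C^k(\Omega_{a_i})},\qquad\sum_{\mathbf a\ni a}\gamma_{\mathbf a}\le C^n .\tag{4.2}$$
Since $\sum_a\|\xi\|^2_{C^k(\Omega_a)}$ is bounded by a squared Sobolev norm, each $F_n$ converges and is continuous on $\mathfrak g$.

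**Proposition 3.** *There are real symmetric multilinear forms $G_n$ on $\mathfrak g$, equal to $G_n^{\rm bulk}$ on corner-separated data, such that $F(\xi)=\sum_{n\ge2}\frac{i^n}{n!}G_n(\xi,\dots,\xi)$ is quasi-local.*

*Proof.* Insert the partition of unity at every vertex of every loop. For corner-separated data, each resulting test function is admissible. By the Hahn–Banach theorem, each localised functional $T$ extends to all piecewise smooth functions supported in the same balls, with the same bound (4.1).

We use these extensions to define $G_n$, by summing, symmetrising and taking the real part as before. Splitting the factors that cross $\Gamma$ into their two sides costs at most $2^n$. The number of loops is cancelled by $1/n!$. Finally, the exponential in (4.1), summed over all tuples containing a given cell, is at most $nC^n$. This proves (4.2). ∎

The extension is the corner renormalisation. It is needed only where the jump of one insertion meets the support of another.

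## 5 Restoring positivity with local counter-terms

For an integer $N$, let $j\xi(x)$ collect the derivative tensors at $x$ of $f$ up to order $N+1$, and of $U,W,s$ up to order $N$. These jets form a finite-dimensional space $\mathfrak j$ with a rotation-invariant scalar product. The bracket (2.3) descends to $\mathfrak j$, and $j(\xi^{-1}\eta)=(j\xi)^{-1}(j\eta)$.

**Theorem 4.** *Let $F$ be quasi-local, with $F(-\xi)=\overline{F(\xi)}$. There are an integer $N$ and numbers $b_p>0$ such that*
$$Z=e^{F+L},\qquad L(\xi)=\sum_{p\ge1}(-1)^p\,b_p\int_{\Sigma\setminus\Gamma}|j\xi(x)|^{2p}\,d^3x,\tag{5.1}$$
*is the generating series of a state on $\mathcal M$. This state is faithful: $\omega(a^*a)>0$ for all $a\neq0$.*

For any series $F$, write $\delta F(\xi,\eta)=F(\xi^{-1}\eta)-F(-\xi)-F(\eta)$. Then
$$Z(\xi^{-1}\eta)=\overline{Z(\xi)}\,Z(\eta)\,e^{\delta F+\delta L},$$
so it suffices to prove that the exponential is a positive kernel.

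We proceed in three steps. First, we make $\delta L$ large at each point. Next, we show that its exponential then controls all polynomials in a cell, including non-local ones. Finally, we use this control to absorb $\delta F$.

### 5.1 Counter-terms at a point

**Lemma 5.** *Given $\zeta_p>0$, there are $b_p>0$ such that $\ell(u)=\sum_{p\ge1}(-1)^pb_p|u|^{2p}$ satisfies*
$$\delta\ell(u,v)\succeq\sum_{p\ge1}\zeta_p\,(u\cdot v)^p\qquad\text{on }\mathfrak j.$$

*Proof.* The difference of the two sides is a real symmetric kernel that vanishes when $u=0$ or $v=0$. Its components of degree at most $p$ in each argument define a form on the finite-dimensional space $\bigoplus_{q=1}^p\operatorname{Sym}^q\mathfrak j$.

Since $|u^{-1}v|^{2r}$ has no terms of total degree below $2r$, this form involves only $b_1,\dots,b_p$. Moreover, $b_p$ enters only the $(p,p)$ block, where it multiplies
$$\big[|u+v|^{2p}\big]_{pp}=\sum_r\frac{p!}{r!\,r!\,(p-2r)!}\,|u|^{2r}|v|^{2r}(2u\cdot v)^{p-2r}\;\succeq\;2^p(u\cdot v)^p .$$
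This is strictly positive on $\operatorname{Sym}^p\mathfrak j$. If the form is strictly positive up to degree $p-1$, a sufficiently large $b_p$ makes its Schur complement strictly positive as well. The claim follows by induction. ∎

### 5.2 From a point to a cell

Let $t_a(\xi,\eta)$ be the scalar product of $H^{N-3}(\Omega_a)$. For $\zeta>0$, define the positive kernels
$$\mu(x)=\sum_{p\ge1}\big(\zeta\,j\xi(x)\cdot j\eta(x)\big)^p,\qquad K_a=\exp\int_{\Omega_a}\mu .$$

**Lemma 6.** *There is a constant $C_1$, independent of $a$ and $\zeta$, such that $t_aK_a\preceq C_1\zeta^{-1}K_a$.*

Without the terms $p\ge2$ in $\mu$, this would assert that a bosonic creation operator is bounded. The higher terms allow a new quantum to be absorbed by the nearest particle already present.

*Proof.* Fix $x_0\in\Omega_a$, and let $h$ be a component of a derivative of $\xi$ of order at most $N-3$. We work in the cube coordinates of the cell and set $d(y)=|y-x_0|$.

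For $y$ in the cube and $r=d(y)$, the set $S_y=\{z\in\Omega_a:d(z)<r\}$ is convex, has diameter at most $2r$, and contains a ball of radius $cr$. After rescaling, such sets have uniform Poincaré constants and uniform constants in the embedding $H^3\subset C^1$. The Taylor remainder below vanishes on affine functions, so
$$|h(x_0)-h(y)-\nabla h(y)\cdot(x_0-y)|\le C\big(r^{1/2}\|\nabla^2h\|_{L^2(S_y)}+r^{3/2}\|\nabla^3h\|_{L^2(S_y)}\big).$$
Let $H$ be the kernel $h(\xi)h(\eta)$ evaluated at $x_0$, and let $\iota(y)=j\xi(y)\cdot j\eta(y)$. The last inequality and the Sobolev embedding on the whole cell give
$$H\preceq C\Big(\iota(y)+\int_{S_y}\iota\Big),\qquad H\preceq C\int_{\Omega_a}\iota .\tag{5.2}$$
The definition of $\mu$ gives
$$\iota\preceq\zeta^{-1}\mu,\qquad\iota\,\mu\preceq\zeta^{-1}\mu .\tag{5.3}$$

Now put $K^{y}=\exp\int_{d(z)>d(y)}\mu(z)\,dz$. Expanding the exponentials and singling out the point closest to $x_0$, we find
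$$K_a=1+\int\mu(y)K^y\,dy,\qquad K^z=1+\int_{d(y)>d(z)}\mu(y)K^y\,dy .$$
Multiply the first identity by $H$ and apply (5.2) and (5.3):
$$HK_a\preceq\frac C\zeta\Big[\int\mu+\int\mu(y)K^y\,dy+\iint_{d(z)<d(y)}\mu(z)\mu(y)K^y\,dy\,dz\Big].$$
The double integral equals $\int\mu(z)(K^z-1)\,dz$. The bracket is therefore $2(K_a-1)\preceq2K_a$. Summing over $h$ and integrating over $x_0$ proves the lemma. ∎

With $\kappa=\zeta/C_1$ and $\tau_a=\kappa t_a$, the lemma reads
$$(1-\tau_a)K_a\succeq0 .\tag{5.4}$$
The constant $\kappa$ can be made as large as we wish.

### 5.3 Absorbing the Fock correlators

We take $N=k+6$, so that $t_a$ is the scalar product of $H^{k+3}(\Omega_a)$.

Insert $\xi^{-1}\eta$ into each $F_{\mathbf a}$ and expand. This produces $3^n$ terms, each of total degree between $n$ and $2n$ and each involving the same cells as $F_{\mathbf a}$. The bracket costs one derivative, so these terms are multilinear forms bounded in $C^{k+1}$.

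Such forms are Hilbert–Schmidt in $H^{k+3}$, at the cost of one constant per argument. To see this, extend functions boundedly from the cube to a torus and expand in Fourier modes. The mode $l\in\mathbb Z^3$, normalised in $H^{k+3}$, has $C^{k+1}$ norm $O(\langle l\rangle^{-2})$, and these norms are square summable.

Thus $\delta F$ is a sum of forms labelled by a tuple $\mathbf a$ of $p\ge1$ cells for $\xi$ and a tuple $\mathbf b$ of $q\ge1$ cells for $\eta$. By (4.2), their Hilbert–Schmidt norms $g_{\mathbf{ab}}$ obey, at fixed $p,q$ and for every cell $a$,
$$\sum_{(\mathbf a,\mathbf b)\ni a}g_{\mathbf{ab}}\le C_2^{\,p+q}.\tag{5.5}$$

For a family as in (2.5), let
$$X_{\mathbf a}=\sum_{r:\,p_r=p}c_r\,\xi_r^{\otimes p}\;\in\;\bigotimes_iH^{k+3}(\Omega_{a_i}).$$
Then $\|X_{\mathbf a}\|^2$ is the value of (2.5) for the kernel $t_{a_1}\cdots t_{a_p}$. Since $F(-\xi)=\overline{F(\xi)}$, the value of (2.5) for $\delta F$ is real, and it is at least $-\sum g_{\mathbf{ab}}\|X_{\mathbf a}\|\|X_{\mathbf b}\|$. Using $2xy\le x^2+y^2$, we obtain
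$$\delta F+Q(\tau)\succeq0,\tag{5.6}$$
where
$$Q(\tau)=\sum_{\mathbf a}c_{\mathbf a}\,\tau_{a_1}\cdots\tau_{a_p},\qquad c_{\mathbf a}=\tfrac12\sum_{\mathbf b}\kappa^{-(p+q)/2}(g_{\mathbf{ab}}+g_{\mathbf{ba}}).$$
By (5.5), we may fix $\kappa$ so large that, for every cell $a$,
$$\sum_{\mathbf a\ni a}2^{p}c_{\mathbf a}\le\sum_{p,q\ge1}2^p\big(C_2/\sqrt\kappa\big)^{p+q}\le\tfrac12 .\tag{5.7}$$

It remains to compensate for $Q$. This is a statement about ordinary power series, proved in appendix B.

**Lemma 7.** *Let $Q(\tau)=\sum_{\mathbf k\ne0}c_{\mathbf k}\tau^{\mathbf k}$ be a power series in finitely many variables. Suppose that $c_{\mathbf k}\ge0$ and that $\sum_{\mathbf k:\,k_a>0}2^{|\mathbf k|}c_{\mathbf k}\le\frac12$ for every $a$. Then $e^{-Q(\tau)}\prod_a(1-\tau_a)^{-1}$ has non-negative coefficients.*

### 5.4 Proof of Theorem 4

Fix $\kappa$ by (5.7) and set $\zeta=C_1\kappa$. Apply Lemma 5 with $\zeta_p=n_0\zeta^p+1$. Integrating over $\Sigma$ gives
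$$R:=\delta L-\sum_a\int_{\Omega_a}\mu-\int_\Sigma\iota\;\succeq\;0 .$$
For compactly supported test functions, only finitely many cells contribute, and
$$e^{\delta F+\delta L}=e^{\delta F+Q}\cdot\Big[e^{-Q}\prod_a(1-\tau_a)^{-1}\Big]\cdot\prod_a\big[(1-\tau_a)K_a\big]\cdot e^{R}\cdot e^{\int\iota}.$$
The first factor is positive by (5.6). The second is positive by Lemma 7 and (5.7), since each $\tau_a$ is a positive kernel. The third is positive by (5.4), and the last two are exponentials of positive kernels. Hence
$$Z(\xi^{-1}\eta)=K'\,e^{\int\iota},\qquad K'\succeq0,\qquad K'_{00}=1 .$$
By continuity, this extends to all of $\mathfrak g$, so $\omega$ is a state.

Finally, let $a\ne0$ have degree $p$, and write it as in section 2.3 with all $p_r\le p$. From $Z(\xi^{-1}\eta)\succeq K'(\int\iota)^p/p!$ we get
$$\omega(a^*a)\ge\frac1{p!}\Big\|\sum_{r:\,p_r=p}c_r\,(j\xi_r)^{\otimes p}\Big\|_{L^2}^2 .$$
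The right-hand side is strictly positive, because the leading symbol of $a$ does not vanish. ∎

## 6 Quantisation of the longitudinal electric corner mode

### 6.1 The state

We can now assemble the main result.

**Theorem 8.** *For every compact smooth surface $\Gamma$ and every real $e$, there is a state $\omega$ on $\mathcal A_\Gamma$, and hence on $\mathcal A_C(\mathcal O)$, with the following properties.*

*(a) On corner-separated data, the symmetrised connected matter correlators equal $G_n^{\rm bulk}$ plus a local term. This term vanishes for odd $n$. For $n=2p$, it is the polarisation of $(2p)!\,b_p\int|j\xi|^{2p}$.*

*(b) On products of matter generators with pairwise disjoint supports, $\omega$ is the Fock vacuum.*

*(c) The restriction of $\omega$ to $\mathcal A_{\rm phys}(\Sigma)$ is invariant under translations and rotations. The symmetrised connected matter correlators decay exponentially.*

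*(d) The state is faithful on the matter subalgebra. In particular, for $e\neq0$, no non-zero polynomial in the corner modes is represented by zero.*

*(e) The correlators are polynomial in $e$. At $e=0$, the fields $E_T$ and $B$ are in the Maxwell vacuum and are uncorrelated with the matter.*

*Proof.* Apply Theorem 4 to the series $F$ of Proposition 3. Tensor the resulting state with the Maxwell vacuum and pull it back along (2.4).

Properties (a), (d) and (e) hold by construction. For (b), generators with disjoint supports commute, so their product equals its symmetrisation. In each connected factor the local term vanishes, and $G_n^{\rm bulk}$ is the Fock correlator. For (c), $G_n^{\rm bulk}$, $L$, the Maxwell vacuum and the map $V\mapsto V_T$ are all covariant on smooth test functions. The decay follows from (4.1). ∎

The GNS construction now gives a Hilbert space with a dense invariant domain. On this domain, all generators act as symmetric operators obeying (2.1) and (2.2). The modes $E_L^{\rm out}(V)$ commute with $\mathcal A_C(\mathcal O)$, and each non-zero one has finite, strictly positive variance.

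### 6.2 The corner cannot be moved freely

In [1], the corner counter-terms are observed to break translation invariance. We show that the obstruction is independent of the scheme.

Let $\mathcal O$ be a ball of radius $R$ about the origin, and let $\hat n$ be a unit vector. Take $V=g(|x|)\hat n$, where $g$ is smooth, supported inside $\mathcal O$, and has non-zero integral over $\mathcal O$. Let $X_s$ be the translate of $\rho(1_{\mathcal O}\phi_V)$ by $s\hat n$. Up to the factor $e$, it is the difference between $E_L$ and the corner mode of the translated ball.

**Proposition 9.** *No state on a $\star$-algebra containing all $X_s$, $s\in\mathbb R$, reproduces their Fock two-point function whenever the supports are disjoint.*

*Proof.* Near $\partial\mathcal O$, $\phi_V$ is a dipole potential, so it is non-zero at both poles $\pm R\hat n$. At short distance, the Fock kernel of $\rho$ behaves as $-1/(4\pi^4r^6)$.

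Consider two balls separated by a gap $\delta$. Near the points of closest approach, the integrand of the covariance has a fixed sign, and the remaining contribution is bounded. The integral of $r^{-6}$ over two tangent balls diverges. By Fatou's lemma, such a state would satisfy
$$|\omega(X_sX_{s+2R+\delta})|\to\infty\qquad\text{as }\delta\downarrow0,$$
uniformly in $s$.

For some integer $M$, uncountably many $s$ satisfy both $\omega(X_s^2)\le M$ and $\omega(X_{s+2R}^2)\le M$. Among these there are arbitrarily close pairs $s<s'$. The Cauchy–Schwarz inequality gives $|\omega(X_sX_{s'+2R})|\le M$, a contradiction. ∎

## 7 Discussion

We have shown that the longitudinal corner mode of [1] can be quantised together with the whole regional algebra, but not by the functional proposed there.

**The role of the higher counter-terms.** Subtracting the divergent variance of $\rho(f)$ removes a Gaussian factor from its characteristic function, and Theorem 1 shows that no finite Gaussian can replace it. The series (5.1) succeeds because its non-Gaussian terms yield the bound of Lemma 6. We have not excluded every scheme with finitely many counter-terms beyond second order.

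**Scheme dependence.** The coefficients $b_p$ are far from unique, and their required size depends on $\Gamma$. The corner extension in Proposition 3 is a further, non-constructive, choice. When a jump meets the support of another insertion, we prove the bound (4.2) but no further factorisation property. The correlators at separated points are independent of all these choices.

**Further directions.** Our state satisfies the exact algebra at finite $e$, but it contains no photon loop corrections, and we do not claim that it is the ground state of a Hamiltonian. We have also not established self-adjointness of the generators. The von Neumann completion discussed in [1] therefore remains open, although there is now a Hilbert space on which to study it.

## Appendix A: Proof of the loop estimate

We first bound the loops in momentum space. We then decompose an admissible test function into pieces to which these bounds apply.

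### A.1 Momentum space bounds

The entries of a propagator matrix $\mathcal C(p)$ of $\Phi$, in either operator ordering, are constant multiples of $1/\nu$, $p_j/\nu$, $p_jp_l/\nu$, $1$, $p_j$ and $\nu$. Set
$$S(p)=\operatorname{diag}\big(\langle p\rangle^{-1/2},\langle p\rangle^{1/2},\dots,\langle p\rangle^{1/2}\big).$$
In the strip $|\operatorname{Im}p|\le m/2$, the propagator is analytic. Including the regulator, and uniformly in $0<\epsilon\le1$,
$$\|S^{-1}(\partial^\alpha\mathcal C)S^{-1}\|\le C_\alpha\langle p\rangle^{-|\alpha|}.$$
Every vertex contains an undifferentiated $\psi$ or $\psi^\dagger$. With $k_i=q_i-q_{i-1}$, the inequality $\langle p+q\rangle\le\sqrt2\langle p\rangle\langle q\rangle$ therefore gives
$$\|S(p_{i-1})MS(p_i)\|\le C\langle k_i\rangle^{1/2}.$$

For a set $A$ of vertices, let $w_A=\prod|x_i-x_{i+1}|^{14}$, where the product runs over the lines touching $A$. We write $w_AT^\epsilon$ as the integral over $q$ of $\mathcal T_A(q)\exp\big(i\sum_{i<n}q_i\cdot(x_i-x_{i+1})\big)$. We claim that, for $|\operatorname{Im}q_i|\le m/2$,
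$$|\mathcal T_A(q)|\le C^n\prod_{i\notin A}\langle k_i\rangle^{9}\prod_{i\in A}\langle k_i\rangle^{-4}.\tag{A.1}$$

*Case $A=\emptyset$.* If $I(p,q)$ is the loop integrand, the subtracted integrand is an average of $\partial_s^4I(p,sq)$ over $s\in[0,1]$. There are at most $n^4$ terms. Each derivative supplies a factor
$$|q_j|\langle p+sq_j\rangle^{-1}\le C\langle q_j\rangle^2\langle p\rangle^{-1},\qquad \langle q_j\rangle\le n\prod_i\langle k_i\rangle .$$
The integrand is thus bounded by $C^n\langle p\rangle^{-4}\prod_i\langle k_i\rangle^9$, which gives (A.1).

*Case $A\neq\emptyset$.* The weight $w_A$ annihilates the subtraction. It replaces $\mathcal C$ by $(-\triangle_p)^7\mathcal C$ on each line touching $A$, gaining $\langle p_i\rangle^{-14}$ there. We assign five of these powers to each endpoint in $A$, using $\langle k_i\rangle\le\sqrt2\langle p_{i-1}\rangle\langle p_i\rangle$. The remaining four powers make the $p$-integral converge, and (A.1) follows.

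Now let $g$ be piecewise smooth and supported in the given balls. Suppose that its jumps of order at most 14 in $x_i$ vanish for every $i\notin A$. Shift each contour $q_i$, $i<n$, by $i\frac m2(z_i-z_{i+1})/|z_i-z_{i+1}|$, with no shift if $z_i=z_{i+1}$. Integrating by parts 14 times in each $x_i$ with $i\notin A$, we obtain from (A.1)
$$|T^\epsilon(w_Ag)|\le C^n\exp\Big(-\frac m2\sum_{i<n}|z_i-z_{i+1}|\Big)\|g\|_{14}.\tag{A.2}$$
The limit $\epsilon\to0$ exists by dominated convergence.

### A.2 Removing the jumps

We use one elementary estimate. Let $\varphi(x,y)$ be piecewise smooth and vanish near $x=y$. Then its derivatives of order at most $l$ in each variable are bounded by
$$C\,|x-y|^r\,\|\varphi\|_{l+r}.\tag{A.3}$$
If the segment from $x$ to $y$ misses $\Gamma$, this is Taylor's formula in $y$ about $x$. Otherwise, for small $|x-y|$, apply the one-sided Taylor formula in both variables about a point where the segment meets $\Gamma$. For $|x-y|$ bounded below there is nothing to prove. Any other variables are spectators.

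Near $\Gamma$, write $x_i=(z,t)$, where $z\in\Gamma$ is the foot point and $t$ is the signed distance, with $|t|<2t_0$. Let $\chi$ be smooth, equal to one near zero and supported in $[-1,1]$. Denoting jumps by square brackets, define
$$R_i\varphi=1_{t>0}\,\chi(t/t_0)\prod_\pm\chi\Big(\frac{2t}{|z-x_{i\pm1}|}\Big)\sum_{l\le14}\frac{t^l}{l!}\,[\partial_t^l\varphi](z).$$
For admissible $\varphi$, this operator has four properties.

1. The jumps of $(1-R_i)\varphi$ in $x_i$ vanish up to order 14.
2. $R_i\varphi$ vanishes near $x_i=x_{i\pm1}$. Indeed, on its support $|z-x_{i\pm1}|$ is bounded below, and $|x_i-x_{i\pm1}|\ge|z-x_{i\pm1}|/2$.
3. Both $R_i$ and $1-R_i$ preserve admissibility, as well as properties 1 and 2 where these have already been achieved at other vertices. For the two lines adjacent to $i$, this follows from property 2. All other conditions involve only variables that $R_i$ treats as parameters, on which the cut-offs depend smoothly.
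4. $R_i$ is bounded with a fixed loss of derivatives in $x_{i-1},x_i,x_{i+1}$ only. Derivatives of the cut-offs cost inverse powers of $|z-x_{i\pm1}|$, and these are compensated by the vanishing of the jumps, as in (A.3).

Colour the vertices with at most five colours so that equal colours are at cyclic distance at least three. For $n\le5$, use distinct colours. For $n\ge6$, cut the cycle into blocks of length three and four.

Apply $1=R_i+(1-R_i)$ at every vertex, one colour at a time. Within a colour, the triples $(x_{i-1},x_i,x_{i+1})$ are disjoint. Each variable therefore loses derivatives at most five times, whatever the value of $n$. The supports grow by at most a fixed amount.

The result is $\varphi=\sum_A\varphi_A$, with $2^n$ terms. The function $\varphi_A$ has no jumps up to order 14 in $x_i$ for $i\notin A$, and it vanishes near the diagonals of all lines touching $A$.

Finally, split these lines into at most three families of disjoint lines, and divide by the factors of $w_A$ one family at a time. By (A.3), each variable again loses a fixed number of derivatives. Hence
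$$\|\varphi_A/w_A\|_{14}\le C^n\|\varphi\|_k$$
with $k$ independent of $n$. Applying (A.2) to $g=\varphi_A/w_A$ and summing over $A$ proves Lemma 2. ∎

## Appendix B: A local lemma for power series

We prove Lemma 7 by adapting the induction of [13]. Since $e^{-x}=(1-x)\exp\sum_{j\ge2}x^j/j$, it suffices to treat
$$\prod_a(1-\tau_a)^{-1}\prod_{\mathbf k\in S}(1-c_{\mathbf k}\tau^{\mathbf k})$$
for finite sets $S$ of multi-indices. Let $A_S(\mathbf n)$ be the coefficient of $\tau^{\mathbf n}$ in this product, so that $A_\emptyset=1$. Put $r_{\mathbf k}=2^{|\mathbf k|}c_{\mathbf k}\le\frac12$.

We show by induction on $|S|$ that, for $\mathbf k\notin S$,
$$0\le(1-r_{\mathbf k})A_S(\mathbf n)\le A_{S\cup\{\mathbf k\}}(\mathbf n)\le A_S(\mathbf n).\tag{B.1}$$
We have
$$A_{S\cup\{\mathbf k\}}(\mathbf n)=A_S(\mathbf n)-c_{\mathbf k}A_S(\mathbf n-\mathbf k),$$
where the last term is absent unless $\mathbf k\le\mathbf n$.

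Let $S'\subset S$ consist of the multi-indices sharing no variable with $\mathbf k$. Then $A_{S'}(\mathbf n-\mathbf k)=A_{S'}(\mathbf n)$. Removing the elements of $S\setminus S'$ one at a time and using the induction hypothesis gives
$$0\le A_S(\mathbf n-\mathbf k)\le A_{S'}(\mathbf n)\le A_S(\mathbf n)\prod_{\mathbf l\in S\setminus S'}(1-r_{\mathbf l})^{-1}.$$
For each variable $a$, the hypothesis of the lemma gives $\prod_{\mathbf l:\,l_a>0}(1-r_{\mathbf l})\ge\frac12$. The last product is therefore at most $2^{|\mathbf k|}$, which proves (B.1). ∎
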